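\documentclass[amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{``Seesawing'' the electroweak scale without tuning the Higgs mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable, non-supersymmetric model in which the
electroweak (EW) scale is a seesaw of two ultra-high scales,
$v\sim\Lambda_I^2/\Lambda_U$, while the Higgs mass parameter may lie anywhere
in an interval of width $\delta\Lambda_U^2$. The small constant $\delta$ does
not depend on $v/\Lambda_U$. The model contains five copies of the Standard
Model and a chain of singlets, and every scalar coupling allowed by its
symmetries is kept. We classify all local minima of its potential. The ground
state has no Higgs condensate, and {\it every other vacuum} has a nonzero
condensate of order $\Lambda_I^2/\Lambda_U$ or less. Radiative corrections
preserve this structure even for $\Lambda_U\sim10^{16}$ GeV. The neutrinos and
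the Majoron both acquire masses set by $\Lambda_I^4/\Lambda_U^3$. We also prove
that no singlet sector can place a light Higgs condensate in the ground state
without tuning, and that our number of singlets is asymptotically within a
factor of four of the minimum.
\end{abstract}

\maketitle

\section{Introduction}

The EW scale $v=174$ GeV lies some fourteen orders of magnitude below the
unification scale $\Lambda_U$, and the neutrino masses lie almost as far below
$v$. Bar-Shalom, Atwood and Soni \cite{bas} (see also \cite{calmet}) traced both
gaps to one intermediate scale $\Lambda_I$. In their model a singlet $\varphi$
condenses at $\Lambda_U$, the operator $\Lambda_I^2\varphi^\dagger\chi$ induces a
small condensate of a second singlet $\chi$, and the Higgs doublet $\Phi$ follows
$\chi$. This gives $v\sim\Lambda_I^2/\Lambda_U$ and
$m_\nu\sim\Lambda_I^4/\Lambda_U^3$. Their potential leaves out the allowed
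operators $\Lambda_U^2|\Phi|^2$ and $|\varphi|^2|\Phi|^2$, which they assume to be
controlled by an unspecified symmetry. Without it, these terms must cancel to one
part in $10^{28}$. We therefore ask: {\it can the seesaw control the Higgs
condensate in every vacuum of a theory in which these operators are present and
are not made to cancel?}

Later work has produced many theories in which {\it some} vacua have a light Higgs.
Field theory landscapes \cite{adk} and attractor models \cite{dvali} contain
them alongside vacua with large $v$. So do relaxion models
\cite{gkr,chain,mirror}, whose barriers persist at large $v$. A cosmological or
statistical criterion must then discard the vacua with large $v$
\cite{trigger,select}; see \cite{smeft} for the operators available for this
purpose. A recent model of this kind with seesaw neutrinos \cite{yang} also
needs a Higgs portal coupling of order $10^{-21}$. Vacua with large $v$ can be
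removed altogether by destabilizing the Higgs quartic \cite{khoury}, which bounds
$v$ near its observed value only with new physics near the TeV scale. They are
also absent in a model of Cheung and Saraswat \cite{cheung}, provided that the
states coupled to the Higgs are lighter than about $10$ TeV.

In this letter we answer the question affirmatively, with heavy states at
$\Lambda_U\sim10^{16}$ GeV and no new light particle charged under the Standard
Model (SM) gauge group. We know of no earlier model with these properties.
Three ingredients are borrowed. The first is the clockwork chain
\cite{clockwork}, whose Goldstone boson scans the Higgs mass as in \cite{gkr}.
The second is Matsedonskyi's use of a mirror SM to cancel the quadratic divergence
of a Higgs-dependent barrier \cite{mirror}. With two copies the barrier keeps its
full height at arbitrarily large $v$, and the slope of the potential must lie
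between the one-loop and the tree-level barrier. The third is Hook's $Z_N$
modulation of $N$ Higgs masses, and his observation that the resulting
tree-level potential is flat unless the masses straddle zero \cite{hook}. He used
a modulation of the size of the uncancelled Higgs mass and gained a factor of about
ten. Here a symmetry ties the modulation to the seesaw scale while the common mass
is scanned, so that barriers exist only in a window of width
$\Lambda_I^4/\Lambda_U^2$.

The classification in Sec.~\ref{sec:vacua} and the limits in
Sec.~\ref{sec:limits} are proved for the classical potential.
Sec.~\ref{sec:loops} treats loops in perturbation theory. As in \cite{bas}, our
subject is the vacuum structure in flat space. We do not supply a cosmological
history that avoids the ground state and leaves the other copies cold. In
particular, ordinary slow-roll relaxation works only for
$\Lambda_U\lesssim10^9$ GeV \cite{chain,mirror}. Nor do we address the
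cosmological constant or the violation of global symmetries by gravity.

\section{The $Z_N$ seesaw-Higgs model}

We take $N\ge3$ copies of the SM with right-handed neutrinos, and complex singlets
$\chi$ and $\varphi_0,\dots,\varphi_K$, with $K\ge2$:
\begin{equation}
{\cal L}=\sum_{k=0}^{N-1}{\cal L}_{SM}^{(k)}+{\cal L}_\nu
+|\partial\chi|^2+\sum_{j=0}^K|\partial\varphi_j|^2-V~.
\end{equation}
Here ${\cal L}^{(k)}_{SM}$ contains the kinetic and Yukawa terms of the $k$-th
copy, and ${\cal L}_\nu$ is given in Sec.~\ref{sec:nu}. We set the kinetic mixing
between the copies to zero, and write
\begin{equation}
t_k=|\Phi_k|^2~,\qquad T=\sum_kt_k~,\qquad \omega=e^{2\pi i/N}~,\qquad
Q=3^K~,\qquad w=\Lambda_I^2/\Lambda_U~.
\end{equation}

The dimension-four terms respect $U(1)\times Z_{2N}$. Under $U(1)$ the field
$\varphi_j$ has charge $3^j$ and the other scalars are neutral. The generator of
$Z_{2N}$ sends copy $k$ to copy $k+1$ and $\chi$ to $e^{i\pi/N}\chi$. There are two
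soft breakings. A spurion of dimension one and unit charge breaks $U(1)$, so that
an operator of dimension $d$ may carry a charge of modulus up to $4-d$. The seesaw
operator $\Lambda_I^2\varphi_K^\dagger\chi$ is the only term that breaks $Z_{2N}$,
so $\Lambda_I\ll\Lambda_U$ is technically natural.

In units with $\Lambda_U=1$ the potential is $V=V_0+\delta\,W$, where
\begin{eqnarray}
V_0&=&\lambda_1\sum_kt_k^2-\kappa\sum_k{\rm Re}(\omega^k\chi^2)\,t_k
+|\chi|^2+\lambda_3|\chi|^4-2w\,{\rm Re}(\varphi_K^\dagger\chi)\nonumber\\
&&+\lambda_2\sum_{j=0}^K(|\varphi_j|^2-1)^2
-g\sum_{j=1}^K{\rm Re}(\varphi_j^\dagger\varphi_{j-1}^3)~,
\label{V0}
\end{eqnarray}
and all the constants are positive. The real polynomial $W$ collects every other
allowed term. These are the cyclically symmetric terms of degree one or two in
$|\varphi_j|^2$, $|\chi|^2$ and $t_k$, together with
\begin{equation}
\varphi_0~,\quad\varphi_1~,\quad\varphi_0^2~,\quad\varphi_0^\dagger\varphi_1~,\quad
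\varphi_1^\dagger\varphi_0^2~,\quad\varphi_0|\varphi_j|^2~,\quad
\varphi_0|\chi|^2~,\quad\varphi_0T
\label{soft}
\end{equation}
and their conjugates. In particular $W$ contains $T$ and $|\varphi_j|^2T$.
For each field, we require the moduli of the coefficients of the monomials of $W$
that contain it to sum to at most a fixed number $L$.

For small $g$, the second line of (\ref{V0}) is minimized on a circle
$\varphi_j=\bar\rho_je^{i3^j\theta}$, with $\bar\rho_j=1+O(g)$. On this circle,
at $\chi=0$, we expand
\begin{equation}
W=u(\theta)+M(\theta)\,T+O(t^2)~.
\end{equation}
We assume that $u$ has exactly two critical points, that $M$ has exactly two zeros
and is positive at the minimum of $u$, and that for some fixed $\sigma>0$
\begin{equation}
|u'|+|u''|\ge\sigma~,\qquad |M|+|M'|\ge\sigma~,\qquad |M|+|u'|\ge\sigma
\qquad\mbox{for all }\theta~.
\label{generic}
\end{equation}
None of these conditions involves $w$. For example, they hold with $\sigma=1/4$ for
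\begin{equation}
W=-{\rm Re}\,\varphi_0+(\hat\mu+{\rm Re}\,\varphi_0)\,T~,\qquad
-\tfrac12\le\hat\mu\le\tfrac12~,
\label{example}
\end{equation}
and for all nearby $W$. The Higgs mass parameter
$\mu^2=\delta\hat\mu\Lambda_U^2$ thus ranges over an interval of width
$\delta\Lambda_U^2$.

\section{The seesaw vacua and the Electroweak scale}
\label{sec:vacua}

By a vacuum we mean a local minimum of $V$, up to gauge transformations. Define
\begin{equation}
\epsilon=\kappa\bar\rho_K^2\,\frac{\Lambda_I^4}{\Lambda_U^2}~,\qquad
R=\frac{Q\,\epsilon^2}{\lambda_1\delta\,\Lambda_U^4}~.
\label{epsR}
\end{equation}
Fix $N$, $L$, $\sigma$, $\lambda_{1,2,3}$ and $\kappa$, with
$4\lambda_1\lambda_3>N\kappa^2$, and fix a sufficiently small $g$. Our main result
is that there are positive constants $\delta_0$, $R_0$, $c$ and $C$, {\it
independent of $K$ and of $\Lambda_I/\Lambda_U$}, such that the following holds
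for $\delta\le\delta_0$, $0<w\le\delta\Lambda_U$ and every $W$ as above.

\begin{enumerate}
\item[(a)] Exactly one vacuum has $T=0$. It is the ground state.
\item[(b)] In every other vacuum the largest condensate, $v^2=\max_kt_k$, obeys
\begin{equation}
\frac{c}{R}\,\frac{\epsilon}{\lambda_1}\;\le\;v^2\;\le\;
(1+C\delta)\,\frac{\epsilon}{\lambda_1}~.
\label{main}
\end{equation}
\item[(c)] If $R\ge R_0$, there are at least $cR\Lambda_U^2/\epsilon$ vacua in
which exactly one doublet condenses and $v^2\ge c\,\epsilon/\lambda_1$. In these,
$v\sim\Lambda_I^2/\Lambda_U$.
\end{enumerate}
The condition $R\ge R_0$ is only a lower bound on the length of the chain. We
give the proof in four steps, with $\Lambda_U=1$. All estimates are uniform in $K$.

\medskip\noindent{\it 1. Locating the vacua.}
The quartic part of $V$ is positive definite for small $g$ and $\delta$, so a
ground state exists. In any vacuum put $\rho_j=|\varphi_j|$ and
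$X=\max(1,\rho_j,|\chi|,\sqrt{t_k})$. Stationarity in the modulus of each field gives
\begin{eqnarray}
&&4\lambda_2\rho_j|\rho_j^2-1|\le CgX^3~,\qquad
2\lambda_1t_k\le\kappa|\chi|^2+C\delta X^2~,\nonumber\\
&&2|\chi|+(4\lambda_3-N\kappa^2/\lambda_1)|\chi|^3\le2wX+C\delta|\chi|X^2~,
\end{eqnarray}
where the second inequality was used in the third. If $X\ge2$, these make every
modulus at most $3X/4$, a contradiction. Hence $X<2$. It follows that
$|\chi|<3w$, that $t_k=O(\delta)$, and that each $\rho_j$ is within $O(g)$ of $0$
or $1$. Near $0$ the curvature in $\varphi_j$ is $-4\lambda_2+O(g)$, so only
$\rho_j=1+O(g)$ is possible.

Now parametrize the phases by
\begin{equation}
\arg\varphi_j=3^j\theta+\sum_{i>j}3^{j-i}\alpha_i~,\qquad
\chi=e^{iQ\theta}\xi~,
\end{equation}
with $\theta$ defined modulo $2\pi$ and $\alpha_1,\dots,\alpha_K\in(-\pi,\pi]$.
The $j$-th link becomes $-g\rho_j\rho_{j-1}^3\cos\alpha_j$, and the only other
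dependence on $\alpha_j$ is in $\delta W$. At a minimum, therefore,
$g\sin\alpha_j=O(\delta)$ and $g\cos\alpha_j\ge-C\delta$. So in every vacuum
$y=(\rho_j,\alpha_j,\xi,t_k)$ lies in the convex set
\begin{equation}
{\cal B}:\qquad|\rho_j-1|\le Cg~,\quad|\alpha_j|\le C\delta/g~,\quad
|\xi|\le3w~,\quad0\le t_k\le C\delta~.
\end{equation}
For large enough $C$, the same estimates show that $V$ increases outward on every
face of ${\cal B}$ other than the physical boundaries $t_k=0$.

\medskip\noindent{\it 2. Reduction to one angle.}
The large number $Q$ now enters only through $\psi=2Q\theta$, in the term
$-\kappa\sum_k{\rm Re}(\omega^ke^{i\psi}\xi^2)t_k$. Treat $\theta$ and $\psi$ as
independent for the moment. On ${\cal B}$, the Hessian of $V$ with respect to $y$
has diagonal entries close to $8\lambda_2$, $g$, $2$ and $2\lambda_1$ in the
$\rho$, $\alpha$, $\xi$ and $t$ rows. The off-diagonal entries sum in modulus to
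$O(g)$ in the $\rho$ rows and to $O(\delta)$ in the others. For $\delta\ll g$ the
Hessian is diagonally dominant, with eigenvalues at least $g/2$.

Thus $V$ has a unique minimizer $y_*(\theta,\psi)$ in ${\cal B}$, which is Lipschitz
in both angles. The minimum value $F(\theta,\psi)$ is continuously differentiable,
and its derivatives are the explicit derivatives of $V$ at $y_*$. The vacua are
precisely the local minima of
\begin{equation}
U(\theta)=F(\theta,2Q\theta)~,\qquad U'=\partial_\theta F+2Q\,\partial_\psi F~.
\label{U}
\end{equation}

From here on, constants may depend on $g$. Diagonal dominance of the $\rho$
equations gives $\rho_j=\bar\rho_j+O(\delta)$, and the $\xi$ equation gives
$\xi=w\bar\rho_K[1+O(\delta)]$. The explicit dependence on $\theta$ comes only from
the terms (\ref{soft}), each of which contains $\varphi_0$ or $\varphi_1$. Hence
$\|\partial_\theta y_*\|=O(\delta)$. Let $m^2(\theta,\psi)$ be the coefficient of
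$T$ in $\delta W$, with the singlets at $y_*$. Then
\begin{equation}
\partial_\theta F=\delta u'+O(\delta^2)~,\qquad m^2=\delta M+O(\delta^2)~,
\label{slow}
\end{equation}
and both relations remain true almost everywhere after one more $\theta$
derivative at fixed $\psi$.

The terms that contain $\xi$ exert forces of only $O(w^2)$ on $(\rho,\alpha,t)$.
By strong convexity, these variables lie within $O(w^2)$ of the minimizer of the
remaining terms, which does not depend on $\psi$. So
$m^2(\theta,\psi)=\bar m^2(\theta)+O(\delta\epsilon)$, where
$\bar m^2(\theta)\equiv m^2(\theta,0)$.

\medskip\noindent{\it 3. The window.}
Put $z=\kappa e^{i\psi}\xi^2$. The $t_k$ minimize
$\sum G_{kl}t_kt_l+\sum m_k^2t_k$ over $t_k\ge0$, where
$G=\lambda_1{\bf 1}+O(\delta)$ is a real symmetric circulant matrix and
\begin{equation}
m_k^2=m^2-{\rm Re}(\omega^kz)
=\bar m^2(\theta)-\epsilon\cos\Big(\psi+\frac{2\pi k}{N}\Big)+O(\delta\epsilon)~.
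\label{mk}
\end{equation}
The dependence of the energy on $\psi$ is given by
\begin{equation}
\partial_\psi F=\sum_kt_k\,{\rm Im}(\omega^kz)~.
\label{force}
\end{equation}
If $\bar m^2>(1+C\delta)\epsilon$, all $t_k$ vanish and so does (\ref{force}).
If $\bar m^2<-(1+C\delta)\epsilon$, the unconstrained minimizer
\begin{equation}
t_k=-\frac{m^2}{2G_0}+\frac{{\rm Re}(\omega^kz)}{2G_1}
\end{equation}
is positive and is therefore the solution. Here $G_0$ and $G_1$ are the eigenvalues
of $G$ on the vectors $(1)$ and $(\omega^{\pm k})$. Again (\ref{force}) vanishes
{\it exactly}, because $\sum_k\omega^k=\sum_k\omega^{2k}=0$. This is the
cancellation of \cite{hook}, and it fails for $N=2$. Hence $F$ depends on $\psi$
only in the window
\begin{equation}
|\bar m^2(\theta)|\le(1+C\delta)\,\epsilon~.
\label{window}
\end{equation}

Outside the window $U(\theta)=F(\theta,0)$. By (\ref{generic}) and (\ref{slow}),
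$F(\theta,0)$ has just one minimum and one maximum on the circle, close to those
of $u$. Both are at a distance of order one from the window, where $M=O(\delta)$.
At the minimum $M\ge\sigma/2$, so $T=0$. This vacuum is the ground state, since
$F(\theta,0)$ is higher by at least $c\delta$ in the window, while $F$ varies with
$\psi$ by only $O(\delta\epsilon)$.

Every other vacuum lies in the window. There $-m_k^2\le2\epsilon[1+O(\delta)]$,
and the equation for the largest $t_k$ gives the upper bound in (\ref{main}).
Also $|\partial_\theta F|\ge\delta\sigma/2$ there, by (\ref{generic}). So $U'=0$
requires $2Q|z|Nv^2\ge\delta\sigma/2$, which is the lower bound. This proves (a)
and (b).

\medskip\noindent{\it 4. Existence.}
Let $x=\bar m^2/\epsilon$ and consider the angles $\theta$ with
\begin{equation}
\cos\frac{\pi}{N}\le x\le\cos\frac{3\pi}{4N}~.
\label{xrange}
\end{equation}
By (\ref{generic}) and (\ref{slow}) they form two arcs of length at least
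$c\epsilon/\delta$. For $|\psi|\le\pi/2N$ modulo $2\pi$, Eq.~(\ref{mk}) gives
$m_0^2\le-c\epsilon$, and $m_k^2\ge c\epsilon$ for $k\ne0$. Only $\Phi_0$
condenses, and
\begin{equation}
v^2=\frac{\epsilon}{2\lambda_1}\big[\cos\psi-x+O(\delta)\big]~,\qquad
\frac{U'}{\delta}=u'+O(\delta)+R\big[(\cos\psi-x)\sin\psi+O(\delta)\big]~.
\label{vev}
\end{equation}
For $R\ge R_0$, $U'$ is negative at $\psi=-\pi/2N$ and positive at $\psi=\pi/2N$,
so there is a local minimum in between. This recurs whenever $\theta$ advances
by $\pi/Q$. The number of such vacua is at least of order
$Q\epsilon/\delta=\lambda_1R/\epsilon$, which proves (c).

\medskip
A change of $\mu^2$ by an amount of order $\delta\Lambda_U^2$ therefore only moves
the window (\ref{window}) around the circle. The size of the condensate inside it
is fixed by the seesaw.

\section{The seesaw vacua and radiative corrections}
\label{sec:loops}

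We assume weak coupling, and that $\lambda_1$ stays positive and large compared
with its beta function up to $\Lambda_U$. A positive quartic at $\Lambda_U$ is also
assumed in \cite{bas}. For the central value of the top mass this requires new
physics \cite{buttazzo}, such as heavy vector-like fermions \cite{hiller}. These
can be added to every copy without affecting the symmetries.

Consider first loops of heavy fields. They generate local operators that are
analytic in $\Lambda_I^2$. Corrections to the Higgs masses of order
$\Lambda_U^2/16\pi^2$ are common to all copies. We absorb them in $W$, whose
renormalized coefficients are the ones subject to (\ref{generic}). Higher harmonics
$e^{in\theta}$ need $n$ insertions of the $U(1)$ spurion and fall off
geometrically. A mass term that distinguishes the copies carries an even, nonzero
$Z_{2N}$ charge, and so needs at least two insertions of $\Lambda_I^2$. Hence, to
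all orders,
\begin{equation}
m_k^2-m_l^2=O(\Lambda_I^4/\Lambda_U^2)~.
\end{equation}
The symmetry protects these differences, and by (\ref{window}) it is the
differences that set $v$.

Similarly, $\psi$ enters the vacuum energy only through
$z\simeq\epsilon e^{i\psi}$, and the energy is invariant under $z\to\omega z$. For
$|\bar m^2|\gg\epsilon$ no mass passes through zero as $z$ varies, so each order of
perturbation theory can be expanded in $z$ and $z^*$. The first invariant that
depends on $\psi$ is $z^N$. Dimensional analysis then gives, up to logarithms,
\begin{equation}
\partial_\psi F=O\big(\epsilon^N/|\bar m^2|^{N-2}\big)~.
\label{tail}
\end{equation}
No positive power of $\Lambda_U$ appears.

To leading order in the couplings between the copies, we can bound this tail all the
way to the edge of the window. Let $E(s)$ be the vacuum energy of one copy with Higgs mass
parameter $s$. The numbers $x_k=\cos(\psi+2\pi k/N)$ satisfy
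$2^{N-1}\prod_k(\zeta-x_k)=P_N(\zeta)-\cos N\psi$, where $P_N$ is the Chebyshev
polynomial. Hence $dx_k/d\psi=-2^{1-N}N\sin N\psi/\prod_{l\ne k}(x_k-x_l)$. The sum
over copies becomes a divided difference, and the mean value theorem gives
\begin{equation}
\frac{\partial}{\partial\psi}\sum_kE(\bar m^2-\epsilon x_k)
=-\frac{N(-\epsilon)^N\sin N\psi}{2^{N-1}(N-1)!}\,E^{(N)}(s)
\label{divided}
\end{equation}
for some $s$ with $|s-\bar m^2|\le\epsilon$. At one loop \cite{cw}, on either
side of $s=0$, $E$ is a quadratic polynomial plus $A_\pm s^2\ln|s|$, with
\begin{equation}
A_+=\frac{1}{16\pi^2}~,\qquad
A_-=\frac{m_h^4+6m_W^4+3m_Z^4-12m_t^4}{16\pi^2m_h^4}\simeq-0.26~.
\end{equation}
The polynomial, which contains all the ultraviolet divergences, drops out of
(\ref{divided}), and $|E^{(N)}|=2|A_\pm|(N-3)!/|s|^{N-2}$. By (\ref{U}), a vacuum
with $|\bar m^2|>\epsilon$ then requires
\begin{equation}
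\left(\frac{|\bar m^2|}{\epsilon}-1\right)^{N-2}\le
\frac{2^{3-N}N}{(N-1)(N-2)}\,\frac{\lambda_1|A_\pm|R}{|u'|}~.
\label{widen}
\end{equation}
Loops thus widen the window by a factor that does not grow with $\Lambda_U/v$ at
fixed $R$. For $N=5$ the upper bound on $v$ grows only as $R^{1/6}$, so $R$ may be
chosen anywhere within several orders of magnitude.

The bound (\ref{widen}) is uninformative at the two extrema of $u$, where
$|\bar m^2|\sim\delta\Lambda_U^2$. There we compare curvatures. The tail
(\ref{tail}) changes $U''$ by a relative amount of order
\begin{equation}
R^2\,\delta^{\,3-N}\big(\epsilon/\Lambda_U^2\big)^{N-4}~.
\label{ripple}
\end{equation}
For $N\ge5$ this is negligible, and no new vacuum appears near either extremum.
This is why we take five copies. Finally, in the vacua of (c) all $|m_k^2|$ are of
order $\epsilon$. With the couplings evaluated at the EW scale, loops change the
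coefficient of $R$ in (\ref{vev}) by $O(\lambda_1A_\pm)$. At weak coupling the sign
change of $U'$ survives, and so do these vacua.

\section{The two-step seesaw and the neutrino and Majoron masses}
\label{sec:nu}

The right-handed neutrinos couple to the end of the chain:
\begin{equation}
-{\cal L}_\nu=\sum_k\Big[Y_D\,\bar\ell_k\tilde\Phi_k\nu_{Rk}
+\tfrac12Y_M\,\varphi_K\,\overline{\nu^c_{Rk}}\,\nu_{Rk}\Big]+h.c.
\end{equation}
The $U(1)$ acts on the fermions as a multiple of $B-L$. It is anomaly free, so
these terms generate no potential for $\theta$ by themselves. Its Goldstone boson
is a Majoron \cite{majoron}; a related link between a relaxion and the lepton
sector appears in \cite{hierarchion}. For $R\gg1$, Eq.~(\ref{vev}) places the
vacuum at $\psi\simeq-u'/[R(1-x)]$. With $\bar\rho_j\simeq1$, the neutrino seesaw
\cite{minkowski} gives
\begin{equation}
v^2\simeq\frac{\kappa(1-x)}{2\lambda_1}\frac{\Lambda_I^4}{\Lambda_U^2}~,\qquad
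m_\nu\simeq\frac{\kappa(1-x)}{2\lambda_1}\frac{Y_D^2}{Y_M}
\frac{\Lambda_I^4}{\Lambda_U^3}~.
\end{equation}
These are the two relations of \cite{bas}, now obtained without tuning the Higgs
mass. The heavy neutrinos shift $\mu^2$ by about $Y_D^2Y_M^2\Lambda_U^2/8\pi^2$,
which normally limits their masses to $10^7$ GeV \cite{vissani}. Here the shift
need only be smaller than $\delta\Lambda_U^2$.

The Majoron is no longer massless. Since $\sum_j9^j\simeq9Q^2/8$, the canonical
field is $a=f\psi$ with $f=3\Lambda_U/4$. Eq.~(\ref{force}) gives
$\partial_\psi^2F\simeq\epsilon v^2$, so at tree level
\begin{equation}
m_a\simeq\frac43\sqrt{\frac{2\lambda_1}{1-x}}\;\frac{v^2}{\Lambda_U}
\sim\frac{\Lambda_I^4}{\Lambda_U^3}~,\qquad
\left|\frac{\partial\ln v}{\partial a}\right|\simeq\frac{|u'|}{2R(1-x)^2f}~.
\end{equation}

We have not computed $\delta_0$, so the following numbers only illustrate the
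leading-order formulas. Take (\ref{example}) with $N=5$,
$\Lambda_U=10^{16}$ GeV, $\Lambda_I=2.7\times10^9$ GeV, $\lambda_1=0.13$,
$\kappa=0.1$, $\delta=10^{-2}$ and $K=117$. Then $\sqrt\epsilon\simeq230$ GeV and
$R\simeq1.4\times10^4$. A vacuum with $x=0.85$, which satisfies (\ref{xrange}), has
$v\simeq174$ GeV and $m_h\simeq125$ GeV. The four hidden doublets have masses near
$170$ and $295$ GeV. Eq.~(\ref{widen}) raises the tree-level upper bound on $v$ by
a factor of $1.7$, and (\ref{ripple}) is of order $10^{-15}$. The choice $Y_D=0.1$,
$Y_M=6\times10^{-4}$ gives $m_\nu\simeq0.05$ eV. The Majoron has $m_a\simeq5$ meV
and $|\partial\ln v/\partial a|\simeq(5\times10^{18}~{\rm GeV})^{-1}$, so it mediates
a force somewhat weaker than gravity, with a range of about $40~\mu$m.

These vacua are metastable, and scaling estimates indicate that they are long lived.
Tunneling in $\psi$ has an action of order $\lambda_1f^4/\epsilon^2\sim10^{53}$ or
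more. A $2\pi$ slip of one $\alpha_j$ has a wall tension of order
$\sqrt g\,\Lambda_U^3$ and releases an energy density of at most order
$\delta\Lambda_U^4$, so its thin-wall action scales as $g^2/\delta^3\gg1$.

\section{Limits on any seesaw-Higgs model}
\label{sec:limits}

One may ask whether the EW vacuum could be the ground state, or whether a few
singlets could replace the chain. Neither is possible at the classical level.
Consider $n$ real singlets $s$ and any potential
\begin{equation}
V=V_s(s)+\sum_{k=0}^{N-1}\big[\mu^2+p_k(s)\big]t_k+V_4(t)~,
\label{general}
\end{equation}
where $N\ge1$ and $V_4$ is a quadratic form with $V_4\le\bar\lambda T^2$ for
$t_k\ge0$. Call a vacuum {\it light} if $0<T\le v^2$. Then:
\begin{enumerate}
\item[(i)] For arbitrary $n$, $V_s$ and $p_k$, the values of $\mu^2$ that admit a
light ground state lie in an interval of length $4\bar\lambda v^2$.
\item[(ii)] If $V$ is renormalizable, the values of $\mu^2$ that admit any light
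nondegenerate vacuum have total measure at most $4\bar\lambda v^2\,3^{n+N}$.
\end{enumerate}
Nondegenerate means that the Hessian is positive definite in the real variables
$q=(s,h)$, where $t_k=h_k^2$.

Statement (i) is a quantitative form of the concavity of the vacuum energy
discussed in \cite{cheung}. Take light ground states at $\mu^2$ and at
$\mu^2-\Delta$, with $\Delta>0$, energies $E_{1,2}$ and condensates $T_{1,2}$.
Multiply all the $t_k$ of the first by $r$. By stationarity at $r=1$, this
configuration has energy $E_1+V_4(r-1)^2-\Delta rT_1$ in the second theory.
Choosing $(r-1)T_1=\Delta/2\bar\lambda$ gives
$E_2\le E_1-\Delta T_1-\Delta^2/4\bar\lambda$. Using the second state as a trial
state in the first theory gives $E_1\le E_2+\Delta T_2$. Hence
$\Delta\le4\bar\lambda(T_2-T_1)\le4\bar\lambda v^2$.

For (ii), nondegenerate vacua lie on smooth curves $q(\mu^2)$ that satisfy
$H\,dq/d\mu^2=-\nabla T$, where $H$ is the Hessian. For the vector $e=(0,h)$ we
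have $e\cdot\nabla T=2T$ and, by stationarity, $e\cdot He=8V_4$. The
Cauchy--Schwarz inequality gives
\begin{equation}
-\frac{dT}{d\mu^2}=\nabla T\cdot H^{-1}\nabla T
\ge\frac{(2T)^2}{8V_4}\ge\frac{1}{2\bar\lambda}~.
\end{equation}
For a given $T>0$, the points $(q,\mu^2)$ on these curves are therefore nonsingular
solutions of $n+N$ equations of degree at most three and one quadratic equation.
By B\'ezout's theorem there are at most $2\cdot3^{n+N}$ of them. Integrating
$|d\mu^2|\le2\bar\lambda\,|dT|$ over $0<T\le v^2$ proves (ii).

The potential of \cite{bas} has the form (\ref{general}) with $N=1$, and its seesaw
vacuum is the ground state. By (i), no enlargement of its singlet sector can keep
that property and remove the tuning. The exception in (a) is unavoidable for the
same reason. By (ii), a light vacuum over a range $\delta\Lambda_U^2$ of $\mu^2$
requires
\begin{equation}
n+N\ge\log_3\frac{\delta\Lambda_U^2}{4\bar\lambda v^2}~.
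\end{equation}
At fixed $R$, Eq.~(\ref{epsR}) shows that our model has
$n=2K+4=4\log_3(\Lambda_U^2/v^2)+O(1)$. Its field content thus has the smallest
possible order of growth with the hierarchy, and exceeds the lower bound by
an asymptotic factor of four.

\end{document}
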